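\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Two-species model with repulsive chemotaxis]{Two-species model with repulsive chemotaxis: weak damping, critical exponents and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two diffusing species, each repelled by a chemical that the other releases. Global well-posedness was known in all dimensions under quadratic damping, and in dimensions $n\le3$ without damping. We prove that no damping is needed for $n\le6$, and that damping of order $2n/(n+2)$ suffices in higher dimensions. Only upper bounds on the reaction terms are used. For radial solutions we find the exact threshold within this class of reaction terms: no damping is needed for $n\le 9$, while for $n\ge10$ there is an explicit exponent $\kappa_n<2$ above which all solutions are global and below which finite-time blow-up can occur. Since $\kappa_n\to2$, the quadratic power is the smallest one that works in every dimension.
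\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $u(x,t)$ and $v(x,t)$ be the densities of two species living in a smooth bounded domain $\Omega\subset\R^n$. Besides diffusion, two effects decide whether these densities stay bounded.

(1) \emph{Chemotactic repulsion.} As in the parabolic-elliptic version of the Keller--Segel model \cite{KS}, a density $w$ generates a chemical concentration $c[w]$ through
\begin{equation}\label{poisson}
c-\Delta c=w\ \text{ in }\Omega,\qquad \partial_\nu c=0\ \text{ on }\partial\Omega .
\end{equation}
Each species moves down the gradient of the other's chemical. Repulsion does not exclude concentration. Indeed, the field $-\nabla c[v]$ has divergence $v-c[v]$, so it compresses $u$ in any region that is surrounded by $v$ but contains little of it.

(2) \emph{Damping by competition.} Crowding increases mortality, which is modeled by terms such as $-bu^\kappa$ with $\kappa>1$. Lotka--Volterra kinetics correspond to $\kappa=2$. Our subject is how much damping is needed to balance the compression.

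\subsection{Two-species system with general reaction terms}
For $d_1,d_2,\chi_1,\chi_2>0$ we study
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=d_1\Delta u+\chi_1\nabla\cdot(u\nabla c[v])+f(x,t,u,v)&\text{in }\Omega\times(0,T),\\
\partial_tv=d_2\Delta v+\chi_2\nabla\cdot(v\nabla c[u])+g(x,t,u,v)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T).
\end{cases}
\end{equation}
We always assume that $f,g$ are locally Lipschitz on $\overline\Omega\times[0,\infty)^3$, that $f(x,t,0,v)=g(x,t,u,0)=0$, and that
\begin{equation}\label{H}
f\le Au-bu^\kappa,\qquad g\le Av-bv^\kappa\qquad\text{for some }A\ge0,\ b\ge0,\ \kappa>1 .
\end{equation}
The case $b=0$ means that no damping is assumed.

For $f=g=0$, Tao and Winkler \cite{TW} proved that solutions are global and bounded when $n\le3$. For the Lotka--Volterra terms $f=b_1u(1-u-a_1v)$ and $g=b_2v(1-v-a_2u)$, global solutions were first obtained for small chemotactic coefficients, see \cite{CNT}. Li and Yao \cite[Theorem 1.1]{LY} removed the smallness condition in every dimension, and showed that at positive times solutions obey a bound independent of the initial data. Their proof absorbs the chemotactic term into the quadratic damping by interpolating with the mass.

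To our knowledge, \cite{TW} and \cite{LY} are the strongest earlier results for the mutually repulsive system. Other sign patterns have been studied as well: see \cite{LTW} for pursuit and evasion, and \cite{TW,ZL} for blow-up under mutual attraction.

\subsection{Our results}
These works lead to three questions.
\begin{enumerate}
\item[(a)] Is damping needed at all when $n\ge4$?
\item[(b)] When it is needed, how small can $\kappa$ be?
\item[(c)] Can mutual repulsion cause blow-up?
\end{enumerate}

Our first theorem addresses (a) and (b) in arbitrary domains. It contains both \cite[Theorem 1.1]{LY} and the result of \cite{TW} quoted above.

\begin{theorem}\label{gwp}
Assume \eqref{H}, and suppose that either
\[
n\le6,\qquad\text{or}\qquad b>0\ \text{ and }\ \kappa\ge\frac{2n}{n+2}.
\]
Then for all non-negative $u_0,v_0\in C(\overline\Omega)$, the classical solution of \eqref{poisson}--\eqref{sys} is global. It is uniformly bounded if $b>0$ or $f=g=0$. If $b>0$, then for each $t_0>0$ we also have
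\begin{equation}\label{universal}
\sup_{t\ge t_0}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)\le C(t_0),
\end{equation}
where $C(t_0)$ depends only on $t_0,\Omega,d_i,\chi_i,A,b,\kappa$, and not on the initial data.
\end{theorem}

Interpolation with the mass leads to the conditions $n<4$ or $\kappa>2-2/n$. We use instead the interaction energy $\int_\Omega u\,c[v]$, which grows at most exponentially even when the reaction terms destroy the variational structure. Both $n=6$ and $\kappa=2n/(n+2)$ are critical for this energy, and there we also need its dissipation.

For radial solutions we can find the exact threshold. Define
\begin{equation}\label{kappan}
\kappa_{10}=\frac43,\qquad \kappa_n=2-\frac{2}{3n-\sqrt{8n(n-1)}}\quad\text{for }n\ge11 .
\end{equation}

\begin{theorem}\label{radial}
Let $\Omega$ be a ball. Assume \eqref{H}, and suppose that either
\[
n\le9,\qquad\text{or}\qquad n\ge10,\ b>0\ \text{ and }\ \kappa>\kappa_n .
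\]
Then every non-negative radial classical solution of \eqref{poisson}--\eqref{sys} is global. It is uniformly bounded if $b>0$ or $f=g=0$.
\end{theorem}

The last theorem answers (c), and shows that neither the dimension $9$ nor the exponent $\kappa_n$ can be improved. Its reaction terms only remove individuals, so the growth is due to the repulsion.

\begin{theorem}\label{blowup}
Let $\Omega$ be a ball, $d_i,\chi_i>0$ and $b\ge0$. Suppose that either $n=10$ and $1<\kappa<\kappa_{10}$, or $n\ge11$ and $1<\kappa\le\kappa_n$. Then there are non-negative $k_1,k_2\in C^\infty(\overline\Omega\times[0,\infty)^2)$, radial in $x$ and non-decreasing in the last variable, with the following property. For
\begin{equation}\label{fg}
f=-bu^\kappa-u\,k_1(x,t,u),\qquad g=-bv^\kappa-v\,k_2(x,t,v)
\end{equation}
and suitable smooth positive radial initial data, both components of the solution of \eqref{poisson}--\eqref{sys} blow up in finite time.
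\end{theorem}

Note that $2-\kappa_n\sim(6+4\sqrt2)/n$, while $2-\frac{2n}{n+2}\sim4/n$. Thus Theorem~\ref{gwp} improves on the exponent $2$ by the optimal order $1/n$, and no fixed $\kappa<2$ in \eqref{H} works in all dimensions.

The idea of testing a structural hypothesis with reaction terms depending on $(x,t)$ comes from the counterexamples of Pierre and Schmitt \cite{PS} for reaction-diffusion systems. Blow-up through infinitely many layers, each amplifying the next, was used for the forced Euler equations by C\'ordoba and Mart\'inez-Zoroa \cite{CM}.

Sharpness here refers to the class \eqref{H}. We do not decide whether the particular system with $f=g=0$ can blow up when $n\ge7$, or when $n\ge10$ in the radial case. Also left open are the non-radial problem in the range between Theorems~\ref{gwp} and~\ref{blowup}, and the single radial case $(n,\kappa)=(10,\frac43)$ with $b>0$.

\subsection{Organization of the paper}
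Theorems~\ref{gwp}, \ref{radial} and \ref{blowup} are proved in Sections~\ref{sec2}, \ref{sec3} and \ref{sec4}, respectively.

\section{Global well-posedness in general domains}\label{sec2}

\subsection{Basic estimates}
The usual fixed point argument (see \cite[Lemma 2.1]{STW}) gives a unique maximal solution
\[
u,v\in C(\overline\Omega\times[0,T_{\max}))\cap C^{2,1}(\overline\Omega\times(0,T_{\max})),
\]
which is unbounded if $T_{\max}<\infty$. For $t>0$, each component is positive or identically zero. The operator $c[\cdot]$ is symmetric and preserves order, constants and integrals. It maps $L^p$ boundedly into $W^{2,p}$ for $1<p<\infty$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\phi=c[u]$, $\psi=c[v]$, and
\[
F_p=\int_\Omega(u^p+v^p),\quad M=F_1,\quad I=\int_\Omega u\psi=\int_\Omega v\phi,\quad \D=\int_\Omega\big(\chi_1u|\nabla\psi|^2+\chi_2v|\nabla\phi|^2\big).
\]

Let $H\in C^1([0,\infty))$ be convex and non-decreasing, with $H(0)=0$ and $H'$ locally Lipschitz on $(0,\infty)$. Testing the first equation with $H'(u)$ and using $\Delta\psi=\psi-v\le\psi$, we get
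\begin{equation}\label{convex}
\frac d{dt}\int H(u)+d_1\int H''(u)|\nabla u|^2\le\chi_1\int\big(uH'(u)-H(u)\big)\psi+\int H'(u)(Au-bu^\kappa).
\end{equation}
Here and below, the corresponding statement for $v$ is understood. Moreover,
\[
I'=\int(\psi\,\partial_tu+\phi\,\partial_tv)=(d_1+d_2)\Big(I-\int uv\Big)-\D+\int(f\psi+g\phi),
\]
and hence
\begin{equation}\label{energy}
I'+\D+b\int(u^\kappa\psi+v^\kappa\phi)\le(d_1+d_2+2A)I .
\end{equation}

\begin{lemma}\label{ode}
Let $y\ge0$ satisfy $y'\le h(1+y)-\eta y^{1+\theta}$ on $(s,T)$, where $\eta,\theta>0$, $h\ge0$, and $\int_Jh\le K$ for all subintervals $J$ of length at most $1$. Then $y\le C(\eta,\theta,K,\tau)$ on $[s+\tau,T)$ for each $\tau>0$.
\end{lemma}

\begin{proof}
We may assume $\tau\le1$. Fix $t\in[s+\tau,T)$. On $(t-\tau,t]$, the function $z=(1+y)\exp(-\int_{t-\tau}^{\,\cdot}(h+\eta))$ satisfies $z'\le-2^{-\theta}\eta z^{1+\theta}$. Therefore $z(t)\le2(\theta\eta\tau)^{-1/\theta}$.
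\end{proof}

In the rest of this section $0<s<T\le T_{\max}$, and $K$ denotes a bound assumed on $[s,T)$. We call a function of time \emph{controlled} if, for every $\tau>0$, it is bounded on $[s+\tau,T)$ by a constant depending only on $\tau$, $K$, the exponents involved and $\Omega,d_i,\chi_i,A,b,\kappa$. We begin with a regularity criterion of standard type.

\begin{lemma}\label{criterion}
Let $\max\{1,n/2\}<q<\infty$. If $\|\phi\|_q+\|\psi\|_q\le K$ on $[s,T)$, then $\|u\|_\infty+\|v\|_\infty$ is controlled.
\end{lemma}

\begin{proof}
The hypothesis bounds the mass. Put $p=n+1$, $w=u^{p/2}$ and $y=\int u^p$. Since $H^1$ embeds compactly into $L^{2q'}$,
\[
\int u^p\psi\le K\|w\|_{2q'}^2\le\eps\|\nabla w\|_2^2+C_\eps y .
\]
Thus \eqref{convex} gives $y'+C^{-1}\|w\|_{H^1}^2\le Cy$. Interpolating $L^p$ between $L^1$ and $L^{pq'}$ gives $y^{1+\theta}\le C\|w\|_{H^1}^2$ for some $\theta>0$. By Lemma~\ref{ode}, $F_p$ is controlled, and hence so are $\|\nabla\phi\|_\infty$ and $\|\nabla\psi\|_\infty$.

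For bounded $t$, the Neumann heat semigroup satisfies
\[
\|e^{t\Delta}h\|_\infty\le Ct^{-\frac n{2p}}\|h\|_p,\qquad\|e^{t\Delta}\nabla\cdot h\|_\infty\le Ct^{-\frac12-\frac n{2p}}\|h\|_p,
\]
see \cite[Lemma 1.3]{W}. Both singularities are integrable because $p>n$. Duhamel's formula on a short time interval and the bound $f\le Au$ finish the proof.
\end{proof}

\subsection{Estimates in dimensions at most six}
Diffusion turns a bound on $I$ into a bound on the weak norm $\|u\|_{3/2,\infty}=\sup_{D>0}D|\{u>D\}|^{2/3}$.

\begin{lemma}\label{weak}
If $n\le6$ and $M+I\le K$ on $[s,T)$, then $\|u\|_{3/2,\infty}+\|v\|_{3/2,\infty}$ is controlled.
\end{lemma}

\begin{proof}
Define $h$ by $h(0)=0$ and $h'(z)=3(1-z^{-1/3})_+$. Then $0\le h'\le3$ and $0\le zh'-h\le z$. Since $h(1)=0<h(2)$ and $h(z)\le3z$, we also have
\begin{equation}\label{hh}
h(z)\le\tfrac14h(2z)+C(z^{1/3}-1)_+^3 .
\end{equation}
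For $D>0$ put $y_D=\int Dh(u/D)$ and $w_D=(u^{1/3}-D^{1/3})_+$. Then $y_D\le3K$, and \eqref{convex} gives
\begin{equation}\label{yD}
y_D'+9d_1D^{1/3}\|\nabla w_D\|_2^2\le(\chi_1+3A)K .
\end{equation}
We claim that, for a sufficiently large $C_0$,
\[
D^{1/2}y_D(t)<\beta(t):=C_0\big(1+(t-s)^{-3/2}\big)\qquad\text{for all }D>0,\ t\in(s,T).
\]
This proves the lemma, because $h(2)D|\{u>2D\}|\le y_D$.

The claim holds for small $D$, and on compact time intervals $y_D=0$ for large $D$. So if it fails, there are a first time $t>s$ and a level $D$ at which equality holds. There we have $y_{D/2}\le\sqrt2\,y_D$, and \eqref{hh} yields
\[
y_D\le\tfrac12y_{D/2}+C\|w_D\|_3^3,\qquad\text{hence}\qquad y_D\le C\|w_D\|_3^3.
\]
Also $D^{1/2}\ge\beta/(3K)$. For large $C_0$ it follows that $|\{w_D>0\}|\le K/D\le|\Omega|/2$. Since $n\le6$, the Sobolev--Poincar\'e inequality gives $\|w_D\|_3\le C\|\nabla w_D\|_2$. Now \eqref{yD} implies, for large $C_0$ and with $C$ independent of $C_0$,
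\[
\beta'\le D^{1/2}y_D'\le D^{1/2}\big(C-C^{-1}\beta^{2/3}\big)\le-C^{-1}\beta^{5/3}.
\]
But $\beta'\ge-\frac32C_0^{-2/3}\beta^{5/3}$, which is a contradiction when $C_0$ is large.
\end{proof}

For $n=6$ this just fails to give the hypothesis of Lemma~\ref{criterion}. We close the gap by a concentration-compactness argument in the manner of Lions \cite{L}. It ends with a virial form of Earnshaw's principle: two mutually repelling distributions cannot be at rest in free space.

\begin{lemma}\label{six}
Let $n=6$ and $K,\eps>0$. For non-negative $u,v\in C^1(\overline\Omega)$ with $\|u\|_{3/2,\infty}+\|v\|_{3/2,\infty}\le K$, put $X=\|u\|_{H^1}^2+\|v\|_{H^1}^2$. Then
\[
F_2^2\le C_KX,\qquad\int u^2\psi\le\eps X+C_{K,\eps}(1+\D).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Rescaling.} Assume $X>0$, and extend $u,v,\phi,\psi$ to $\R^6$ by an extension operator that is bounded on $L^2$, $H^1$ and $H^2$. Put $R=X^{-1/4}$. For $x_0\in\Omega$, let $\tilde\Omega=(\Omega-x_0)/R$ and
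\[
(\tilde u,\tilde v)(y)=R^4(u,v)(x_0+Ry),\qquad(\tilde\phi,\tilde\psi)(y)=R^2(\phi,\psi)(x_0+Ry).
\]
The weak $L^{3/2}$ norms are unchanged, and $\|\tilde u\|_{L^3(\tilde\Omega)}=R^2\|u\|_3\le C$. By interpolation, $\tilde u$ and $\tilde v$ are bounded in $L^p(\tilde\Omega)$ for $\frac32<p\le3$. The case $p=2$ reads $R^2F_2\le C$, which is the first assertion. Using $\|\psi\|_{H^2}\le C\|v\|_2$ and the Sobolev inequality, we find on $\R^6$
\begin{equation}\label{scaled}
\|\tilde u\|_{H^1}+\|\tilde\psi\|_6+\|\nabla\tilde\psi\|_3+\|\nabla^2\tilde\psi\|_2\le C,
\end{equation}
and likewise for $\tilde v,\tilde\phi$. In particular $X^{-1}\int_\Omega u^2\psi=\int_{\tilde\Omega}\tilde u^2\tilde\psi\le C$.

\textbf{Step 2. A nontrivial limit.} Suppose that the second assertion fails. Then for each $j$ there is a pair with $\int u^2\psi>\eps X+j(1+\D)$. By Step 1, $CX\ge j(1+\D)$. Along this sequence we therefore have $R\to0$ and
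\[
\int_{\tilde\Omega}\big(\chi_1\tilde u|\nabla\tilde\psi|^2+\chi_2\tilde v|\nabla\tilde\phi|^2\big)=R^4\D\to0 .
\]
Tile $\R^6$ by unit cubes $Q$, and let
\[
\alpha_Q=\int_{Q\cap\tilde\Omega}\tilde u^2\tilde\psi\le C\|\tilde u\|_{H^1(Q)}^2\|\tilde\psi\|_{L^6(Q)}.
\]
Then $\sum\alpha_Q\ge\eps$, while $\sum\alpha_Q^{6/7}\le C$ by H\"older's inequality and \eqref{scaled}. Hence $\max\alpha_Q\ge(\eps/C)^7$. We may thus choose $x_0$, depending on $j$, so that $\int_{B_3\cap\tilde\Omega}\tilde u^2\tilde\psi\ge(\eps/C)^7$.

Along a subsequence, $\tilde\Omega$ converges locally to a set $\Omega_\infty$ which is $\R^6$ or a half-space. By \eqref{scaled} we may also assume that $(\tilde u,\tilde v)\to(U,V)$ in $L^{5/2}_{\rm loc}$ and $(\tilde\phi,\tilde\psi)\to(\Phi,\Psi)$ in $L^5_{\rm loc}\cap H^1_{\rm loc}$. Then $\int_{\Omega_\infty}U^2\Psi>0$, and Fatou's lemma gives
\begin{equation}\label{rest}
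U\nabla\Psi=V\nabla\Phi=0\qquad\text{a.e. in }\Omega_\infty .
\end{equation}
Pass to the limit in the weak form of the Neumann problem $R^2\tilde\psi-\Delta\tilde\psi=\tilde v$. This gives $\int_{\Omega_\infty}\nabla\Psi\cdot\nabla\zeta=\int_{\Omega_\infty}V\zeta$ for all $\zeta\in C_c^\infty(\R^6)$, and similarly for $\Phi$ and $U$. If $\Omega_\infty$ is a half-space, we restrict the four functions to it and reflect them evenly. So we may assume $\Omega_\infty=\R^6$.

\textbf{Step 3. No equilibrium exists.} We have $0\le U,V\in L^{12/7}\cap L^2$ and $\Phi,\Psi\in L^6$. Since a harmonic function in $L^6(\R^6)$ vanishes, $\Phi=\Gamma*U$ and $\Psi=\Gamma*V$, where $\Gamma$ is the Newtonian kernel. In particular neither $U$ nor $V$ is zero. Let $Y(x)=\nabla\sqrt{1+|x|^2}$. By \eqref{rest},
\[
0=\int(U\nabla\Psi+V\nabla\Phi)\cdot Y=\iint U(x)V(y)\,\nabla\Gamma(x-y)\cdot\big(Y(x)-Y(y)\big)\,dx\,dy .
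\]
Fubini's theorem applies because $\iint U(x)V(y)|x-y|^{-5}\le C\|U\|_{12/7}\|V\|_{12/7}$ by the Hardy--Littlewood--Sobolev inequality. But $(x-y)\cdot(Y(x)-Y(y))>0$ for $x\ne y$, so the double integral is negative. This is a contradiction.
\end{proof}

\subsection{Global well-posedness of solutions}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{gwp}}}]
\textbf{Step 1. Estimates on the mass and the energy.} We have $M'\le AM-C^{-1}bM^\kappa$. Together with \eqref{energy}, this bounds $M+I$ on $[s,T)$ whenever $T$ is finite.

If $b>0$, Lemma~\ref{ode} bounds $M$ for $t\ge s/2$, independently of the data. H\"older's inequality gives $I^\kappa\le M^{\kappa-1}\int u^\kappa\psi$. Hence \eqref{energy} and Lemma~\ref{ode} bound $I$ on $[s,T_{\max})$, again independently of the data.

If $f=g=0$, then $M$ is constant. Moreover, either $I\equiv0$, or $u,v>0$ and
\[
\frac d{dt}\Big(I+\int\tfrac{d_1}{\chi_1}u\log u+\tfrac{d_2}{\chi_2}v\log v\Big)=-\int\frac{|d_1\nabla u+\chi_1u\nabla\psi|^2}{\chi_1u}-\int\frac{|d_2\nabla v+\chi_2v\nabla\phi|^2}{\chi_2v}\le0 .
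\]
So $I$ is bounded on $[s,T_{\max})$ in this case too.

All assertions now follow if we show that $\|u\|_\infty+\|v\|_\infty$ is controlled whenever $M+I\le K$ on $[s,T)$. Under this assumption, \eqref{energy} gives
\begin{equation}\label{mean}
\int_J\Big(\D+b\int(u^\kappa\psi+v^\kappa\phi)\Big)dt\le C\qquad\text{for intervals }J\subset[s,T),\ |J|\le1 .
\end{equation}

\textbf{Step 2. The case $n\le6$.} By Lemma~\ref{weak}, $F_{7/5}$ is controlled. If $n\le5$, then $W^{2,7/5}\subset L^3$, and Lemma~\ref{criterion} applies with $q=3$.

If $n=6$, we use \eqref{convex} with $H(u)=u^2$. Lemma~\ref{weak} allows us to apply Lemma~\ref{six}, with a small $\eps$, to both $\int u^2\psi$ and $\int v^2\phi$ on each interval $[s+\tau,T)$. The result is
\[
F_2'\le C(1+\D)(1+F_2)-C^{-1}F_2^2 .
\]
By \eqref{mean} and Lemma~\ref{ode}, $F_2$ is controlled. Lemma~\ref{criterion} then applies with $q=6$.

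\textbf{Step 3. The case $n\ge7$.} After replacing $A$ by $A+b$, we may assume $\kappa=2n/(n+2)$. Put $\sigma=\kappa-1$, so that $\sigma+2\kappa/n=1$. For $p>1$, \eqref{convex} and H\"older's inequality give
\begin{equation}\label{Fp}
F_p'+pbF_{p+\sigma}\le C\int(u^p\psi+v^p\phi)+pAF_p,\qquad F_p^{1+\sigma/p}\le CF_{p+\sigma}.
\end{equation}
For $p=\kappa$, the integral on the right is the one in \eqref{mean}. So $F_\kappa$ is controlled by Lemma~\ref{ode}. Integrating \eqref{Fp}, we also get $\int_JF_{\kappa+\sigma}\,dt\le C(\tau)$ for intervals $J\subset[s+\tau,T)$ with $|J|\le1$.

Now let $p>n$, and set $m=(p+\sigma)/\sigma>n$ and $1/q=1/m+2/n<1$. By Young's inequality and the embedding $W^{2,q}\subset L^m$,
\[
\int u^p\psi\le\eps\int u^{p+\sigma}+C_\eps\|v\|_q^m .
\]
Furthermore,
\[
\|v\|_q^m\le\Big(\int v^p\Big)\Big(\int v^{\kappa+\sigma}\Big)\Big(\int v^\kappa\Big)^{\frac{2m}n-1}.
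\]
This is H\"older's inequality: the outer exponents add up to $1+2m/n=m/q$, and the degree of the right side in $v$ is $p+\sigma+2m\kappa/n=m$. Consequently, on $[s+\tau,T)$,
\[
F_p'\le C(1+F_{\kappa+\sigma})F_p-C^{-1}F_p^{1+\sigma/p}.
\]
By Lemma~\ref{ode}, $F_p$ is controlled, and Lemma~\ref{criterion} completes the proof.
\end{proof}

\section{Global well-posedness for radial solutions}\label{sec3}

Let $\Omega=B_\rho$ and $r=|x|$. As in \cite{JL}, we work with the cumulative masses
\[
m(r,t)=\int_0^ru(\xi,t)\xi^{n-1}d\xi,\qquad w(r,t)=\int_0^rv(\xi,t)\xi^{n-1}d\xi .
\]
If both are large at the same radius, then both species are pushed outwards there. This lets us improve repeatedly the decay of the interaction energy near the origin.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{radial}}}]
By Theorem~\ref{gwp} we may assume $n\ge7$. Fix $s\in(0,T_{\max})$. The mass is bounded on $[s,T_{\max})$ if $T_{\max}<\infty$, if $b>0$, or if $f=g=0$. So it suffices to show that a solution with bounded mass is bounded. All estimates below hold on $(0,\rho]\times[s,T_{\max})$, with constants that may depend on the solution.

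Put $\sigma=\kappa-1$ if $b>0$, and $\sigma=0$ if $b=0$. Integrating the equation and using Jensen's inequality, we get
\begin{equation}\label{meq}
m_t\le d_1r^{n-1}(r^{1-n}m_r)_r+\chi_1m_r\psi_r+Am-b\,r^{-n\sigma}m^{1+\sigma}.
\end{equation}
Let $\Psi=C_1+\int_r^\rho\xi^{1-n}w\,d\xi$, and define $\Phi$ from $m$ in the same way. We claim that, for large $C_1$,
\begin{equation}\label{drift}
\psi\le\Psi,\qquad\psi_r\le r\Psi-\tfrac12r^{1-n}w .
\end{equation}
Indeed, $r^{n-1}\psi_r=\int_0^r\psi\,\xi^{n-1}d\xi-w$. Hence $|\psi_r|\le Cr^{1-n}$, and the mass bound gives $\psi(\rho,t)\le C$. Since $\psi_r\ge-r^{1-n}w$, we obtain $\psi\le\Psi$. An integration by parts gives $\int_0^r\Psi\xi^{n-1}d\xi\le\frac{r^n}n\Psi+\frac{r^2}{2n}w$. The last term is at most $\frac12w$ for $r\le1$, and at most $\frac12r^nC_1$ for $r\ge1$. This proves \eqref{drift}.

Call $\delta\in\R$ \emph{admissible} if $m\Psi+w\Phi\le Cr^\delta$ for some $C$. The admissible numbers form a half-line containing $2-n$. Define
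\[
a(\delta)=\max\Big\{\delta+2,\ \frac{\delta+n\sigma}{1+\sigma}\Big\}.
\]

\textbf{Step 1. Decay of each mass.} We show that if $\delta$ is admissible and $a=a(\delta)<n$, then
\begin{equation}\label{single}
m+w\le Cr^a .
\end{equation}
We may assume $a>0$. For large $K$ we have $m<Kr^a$ at $t=s$ and at $r=\rho$. The same holds near $r=0$, locally uniformly in time, since $a<n$. At a first contact point of $m$ with $Kr^a$, \eqref{meq} and \eqref{drift} give
\[
d_1a(n-a)r^{-2}m+b\,r^{-n\sigma}m^{1+\sigma}\le\chi_1a\,m\Psi+Am .
\]
As $Kr^a=m\le C$, the radius is small and $Am$ can be absorbed on the left. Thus
\[
Kr^{a-2}+bK^{1+\sigma}r^{a(1+\sigma)-n\sigma}\le Cr^\delta
\]
with $C$ independent of $K$. By the definition of $a$, one of the nonzero terms on the left has exponent $\delta$. This is impossible for large $K$, which proves \eqref{single}.

Suppose that $a(\delta)>n-4$ for some admissible $\delta$. Decreasing $\delta$, we may assume $n-4<a<n-2$. Then $\phi+\psi\le\Phi+\Psi\le Cr^{a+2-n}$, which belongs to $L^q$ for some $q>n/2$, and Lemma~\ref{criterion} finishes the proof. From now on we assume that $a(\delta)\le n-4$ for every admissible $\delta$, and derive a contradiction.

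\textbf{Step 2. Decay of the product.} We show that if $\delta\ge2-n$ is admissible, then
\begin{equation}\label{product}
mw\le C_\eps r^{n+\delta-\eps}\qquad\text{for every }\eps>0 .
\end{equation}
Let $Z=r^{-n-\delta}mw$. By Step 1, $m(\Psi+r^{-2})+w(\Phi+r^{-2})\le C_2r^\delta$. Hence $r^{-n}w\ge Z(\Psi+r^{-2})/C_2$, and similarly for $m$. By \eqref{drift},
\begin{equation}\label{outward}
\psi_r,\ \phi_r\le-\frac Z{2C_2r}\qquad\text{wherever }Z\ge2C_2 .
\end{equation}
Choose $K\ge2C_2$ larger than $\sup_tZ(\rho,t)$. For $p\ge3$ let
\[
\Theta(z)=(z-K)_+^p,\qquad J(t)=\int_0^\rho r^2\Theta(Z)\,dr.
\]
Since $\delta<n$, the integrand vanishes near both endpoints, locally uniformly in time.

We have $J'=\int r^{2-n-\delta}\Theta'(Z)(wm_t+mw_t)\,dr$. As $m_r,w_r\ge0$, also $rZ_r\ge-(n+\delta)Z$. So the diffusion term in \eqref{meq} contributes
\[
-d_1\int r^{1-n}m_r\big(r^{1-\delta}w\,\Theta'(Z)\big)_r\,dr\le C\int r^{1-n-\delta}m_rw\,\big(\Theta'(Z)+Z\Theta''(Z)\big)dr .
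\]
By \eqref{outward}, the drift term contributes at most $-C^{-1}\int r^{1-n-\delta}m_rw\,Z\Theta'(Z)\,dr$. Put
\[
N(z)=C\big(\Theta'(z)+z\Theta''(z)\big)-C^{-1}z\Theta'(z).
\]
We add the corresponding terms from $w_t$, use $r^{1-n-\delta}(mw)_r=rZ_r+(n+\delta)Z$, and integrate by parts once more. This gives
\[
J'\le\int_0^\rho\Big[(n+\delta)ZN(Z)-\int_0^ZN(z)\,dz+2A\rho^2Z\Theta'(Z)\Big]dr .
\]
As $Z\to\infty$, the bracket is asymptotic to $-C^{-1}p\big(n+\delta-\frac1{p+1}\big)Z^{p+1}$, and $n+\delta\ge2$. Therefore $J'+J\le C$, and $J$ is bounded.

Since $mw$ is non-decreasing in $r$, we have $Z(\xi,t)\ge2^{-n-\delta}Z(r,t)$ for $r\le\xi\le2r\le\rho$. The bound on $J$ thus gives $Z\le Cr^{-3/p}$. Taking $p$ large proves \eqref{product}.

\textbf{Step 3. Improving the exponent.} Let $\delta$ be as in Step 2, and put $a=a(\delta)$ and $\gamma=\delta+2-\eps$. By \eqref{single}, \eqref{product} and the monotonicity of $m$,
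\[
m\Psi\le Cr^a+C\int_r^\rho\min\{\xi^\gamma,\ r^a\xi^{a+2-n}\}\frac{d\xi}\xi,
\]
and the same bound holds for $w\Phi$. If $\gamma<0$, this shows that $\gamma$ is admissible. If $\gamma>0$, we split the integral where the two expressions agree, and find that $a\gamma/(\gamma+n-2-a)$ is admissible.

Now let $\delta\le n-6$ be the supremum of the admissible numbers, and let $a=a(\delta)$. The first case forces $\delta>-2$. The second case gives, by continuity, $\delta\ge a(\delta+2)/(n+\delta-a)$. Thus $\delta>0$ and
\begin{equation}\label{fixed}
\max\Big\{\delta+2,\ \frac{\delta+n\sigma}{1+\sigma}\Big\}\le\frac{\delta(n+\delta)}{2(\delta+1)} .
\end{equation}

\textbf{Step 4. The critical exponent.} The first inequality in \eqref{fixed} reads $\delta^2-(n-6)\delta+4\le0$. This is impossible if $n\le9$, and it forces $\delta=2$ if $n=10$. For $n\ge10$, the second inequality can be rearranged as
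\[
\kappa\le2-\frac1{1+\omega},\qquad\omega=\frac{\delta(n-2-\delta)}{2(n+\delta)} .
\]
If $n=10$, then $\omega=\frac12$ and $\kappa\le\frac43$. If $n\ge11$, we use
\[
2(1+\omega)=3n-(n+\delta)-\frac{2n(n-1)}{n+\delta}\le3n-\sqrt{8n(n-1)} .
\]
In both cases $\kappa\le\kappa_n$, contrary to the hypothesis.
\end{proof}

\section{Finite-time blow-up in dimensions ten and higher}\label{sec4}

Throughout this section $\Omega=B_\rho$, the pair $(n,\kappa)$ is as in Theorem~\ref{blowup}, and $\sigma=\kappa-1\in(0,1)$.

We first describe the mechanism informally. A shell of $v$ of radius $R_j$ creates an almost constant potential $P_j$ in its interior, and compresses the enclosed $u$ at rate $P_j$. If $u$ starts with density $P_{j-1}$ and is compressed into a shell of radius $R_{j+1}$, it creates the potential $P_{j+1}\approx P_{j-1}R_j^nR_{j+1}^{2-n}$. Meanwhile a core of $v$ with density just below $P_j$ survives at the center, provided we keep $u\approx c[u]$ there. The two species then exchange roles.

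Compression beats diffusion if $R_{j+1}^{-2}\ll P_j$, and it beats damping if $(P_{j+1}R_{j+1}^{-2})^\sigma\ll P_j$. Without damping, the best choice leads to $P_{j+1}\approx(P_j/P_{j-1})^{(n-2)/2}$. This linear recursion for $\log P_j$ has a real characteristic root greater than $1$ exactly when $n\ge10$.

\subsection{Choice of scales}

\begin{lemma}\label{scales}
There are $\mu>1$, $\beta>0$ and sequences $x_j=\mu^j\sqrt j$ and $y_j$, with $y_{j+1}/x_j\to\beta$, such that for large $j$ each of the numbers
\[
x_{j-1}-x_{j+1}+\tfrac{n-2}2y_{j+1}-\tfrac n2y_j,\qquad x_j-y_{j+1},\qquad x_j-\sigma(x_{j+1}+y_{j+1})
\]
is at least $\sigma j^2$.
\end{lemma}

\begin{proof}
For any $\mu>1$, the quantity
\[
e_j=2\mu x_j-x_{j+1}-\mu^2x_{j-1}=\mu^{j+1}\big(2\sqrt j-\sqrt{j+1}-\sqrt{j-1}\big)
\]
is positive and grows exponentially.

If $n=10$, take $\mu=2$ and $y_{j+1}=x_j-j^2$. The three numbers are $e_j+O(j^2)$, $j^2$ and $(1-3\sigma+o(1))x_j$, and $\sigma<\frac13$.

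If $n\ge11$, let $z=3n-\sqrt{8n(n-1)}$ and $\bar\sigma=1-2/z\ge\sigma$. The identity $z^2-6nz+n^2+8n=0$ is equivalent to
\begin{equation}\label{disc}
(n\bar\sigma+n-2)^2=4n\bar\sigma(n-2\bar\sigma).
\end{equation}
From $3.3<3n-\sqrt2(2n-1)<z<n$ we get $\frac{n+2}{3n}\le\frac{13}{33}<\bar\sigma<1-\frac2n$. Hence
\[
\mu:=\frac12+\frac{n-2}{2n\bar\sigma}>1,\qquad\beta:=\frac1{\bar\sigma}-\mu=\frac{n+2}{2n\bar\sigma}-\frac12\in(0,1).
\]
Take $y_{j+1}=x_j/\bar\sigma-x_{j+1}-j^2$. By \eqref{disc}, $\mu^2=1/\bar\sigma-2/n$, so the first number equals $\frac n2e_j+O(j^2)$. The second is $(1-\beta+o(1))x_j$, and the third is at least $\bar\sigma j^2$.
\end{proof}

Set
\[
P_j=e^{x_j},\qquad R_j=e^{-y_j/2},\qquad a_j=x_jP_{j+1}R_{j+1}^{n-2}R_j^{-n}.
\]
For a fixed $j$ we write $L=x_j$, $(P,R,a)=(P_j,R_j,a_j)$ and $(P',R',a')=(P_{j+1},R_{j+1},a_{j+1})$. We also put $D=LP'(R')^{-2}=a(R/R')^n$. Since $\log L=O(j)$, Lemma~\ref{scales} gives for large $j$
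\begin{equation}\label{small}
\max\{a,\ a',\ (R')^{-2},\ D^\sigma,\ j+3\}\le PL^{-5},\qquad R\le L^{-2},\qquad R'\le R/L .
\end{equation}
From now on $j\ge j_0$, where $j_0$ is a sufficiently large even integer. The constants $C$, and those implied by $\asymp$ and $O(\cdot)$, do not depend on $j$.

\subsection{Construction of lower barriers}
For radial $w$ we have $c[w](0)=\int_\Omega G(|x|)w\,dx$, where $G$ is the Bessel kernel plus a smooth radial function. As $r\to0$, we have $G(r)\asymp r^{2-n}$ and $rG'(r)/G(r)\to2-n$. In particular $r^{n-1}G(r)$ is increasing for small $r$. For radial $w\ge0$ we will also use
\begin{equation}\label{average}
|\Delta c[w]|\le\|w\|_\infty,\qquad\frac nr\,\partial_rc[w]=\frac1{|B_r|}\int_{B_r}\Delta c[w],\qquad|\partial_rc[w]|\le Cr^{1-n}\|w\|_1 .
\end{equation}

We describe stage $j$ for even $j$. For odd $j$, interchange the two species and their coefficients. In a shifted time variable, the stage consists of a \emph{preparation phase} $[-\eps_j,0]$, where $\eps_j=(LD)^{-1}$, followed by a \emph{compression phase} $[0,\tau_j]$. Let $\theta$ and $\theta_0$ decrease affinely from $1$ to $\frac34$ in the first phase, and put
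\[
\theta(t)=\tfrac34-PL^{-2}t,\qquad\theta_0(t)=\tfrac34-PL^{-4}t
\]
in the second. The barriers are $\underline u=U_s+U_c$ and $\underline v=V_s+V_c$. Each consists of a shell and a core:
\begin{align*}
U_s&=a\Big(\frac R{7\ell}\Big)^n\Big(\theta-\frac14\Big(\frac r\ell-5\Big)^2\Big)_+,&
U_c&=\alpha(t)E,\quad E=\Big(\theta-\Big(\frac r\ell-2\Big)_+^3\Big)_+,\\
V_s&=PR^{-2}\Big(\theta_0-\Big(\frac rR-5\Big)^2\Big)_+,&
V_c&=4a'\Big(\theta-\frac14\Big(\frac r{R'}\Big)^2\Big)_+ .
\end{align*}
Here
\[
\lambda=\frac{\chi_1}n\,c[V_s(\cdot,0)](0)\asymp P,\qquad\ell(t)=\frac R7e^{-\lambda\max\{t,0\}},
\]
and $\tau_j$ is defined by $\ell(\tau_j)=R'$. Since $R'\ge P^{-1/2}$, we have $\tau_j\le CL/P$. Thus $\theta,\theta_0\ge\frac12$ throughout the stage. Finally, let
\[
\alpha(t)=\frac{c[U_s](0)}{\theta-c[E](0)}\quad\text{for }t\ge0,\qquad\alpha(t)=\alpha(0)\quad\text{for }t<0 .
\]

\begin{lemma}\label{barriers}
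The barriers have the following properties.
\begin{enumerate}
\item[(i)] $\alpha\asymp aR^n\ell^{2-n}$, the function $\ell^n\alpha$ is non-increasing, and $\underline u,\underline v\le D$.
\item[(ii)] In the compression phase, $\Delta c[\underline u]=0$ in $B_{2\ell}$.
\item[(iii)] The barriers at the end of stage $j$ lie above those at the beginning of stage $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t\ge0$ we have
\[
c[U_s](0)=a(R/7)^n\int_{\R^n}G(\ell|y|)\big(\theta-\tfrac14(|y|-5)^2\big)_+dy\asymp aR^n\ell^{2-n}.
\]
This formula also shows that $\ell^{n-1}c[U_s](0)$ is non-increasing. The quantity $c[E](0)$ is non-increasing and at most $C\ell^2\le\frac14$. So $\ell/(\theta-c[E](0))$ has logarithmic derivative at most $-\lambda+4PL^{-2}<0$. This proves the claims about $\alpha$. For each species, the shell and the core are positive on disjoint sets. Each of the four pieces is at most $D$, since $\alpha\le CLP'$ and $4a'\le PR^{-2}\le D$.

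(ii) By the choice of $\alpha$, we have $c[\underline u](0)=\alpha\theta$. Also $\underline u=\alpha\theta$ in $B_{2\ell}$. Hence $c[\underline u]-\alpha\theta$ is a regular radial solution of $\Delta Y=Y$ in $B_{2\ell}$ that vanishes at the origin. It is therefore zero.

(iii) At the beginning of stage $j$ we have $\alpha\le CaR^2\le a$ and $4a'\le P$. Thus
\[
\underline u\le a\mathbf 1_{\{r\le R\}},\qquad\underline v\le P\mathbf 1_{\{r\le R\}}+PR^{-2}\mathbf 1_{\{4R\le r\le6R\}}.
\]
At the end of the stage, $\alpha\asymp LP'$, and $U_s\ge\frac147^{-n}D$ for $4R'\le r\le6R'$. Thus
\[
\underline v\ge a'\mathbf 1_{\{r\le R'\}},\qquad\underline u\ge P'\mathbf 1_{\{r\le R'\}}+P'(R')^{-2}\mathbf 1_{\{4R'\le r\le6R'\}}.
\]
Since the species are interchanged in stage $j+1$, this proves (iii).
\end{proof}

\subsection{Blow-up of solutions}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{blowup}}}]
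Place the stages one after another, beginning at $t=0$ with the compression phase of stage $j_0$. They fill an interval $[0,T)$ with $T\le\sum(\eps_j+\tau_j)<\infty$.

\textbf{Step 1. The reaction terms.} Let $u^\sharp$ be the continuous function on $\overline\Omega\times[0,T)$ that equals $\underline u$ in the compression phases and is affine in $t$ in the preparation phases. In the latter, $\underline u$ is convex in $t$. So $\underline u\le u^\sharp$ by Lemma~\ref{barriers}(iii).

Let $\omega(t)$ be continuous, with $j\le\omega\le j+1$ in stage $j$. By mollification, choose a smooth radial function $\hat u$ on $\overline\Omega\times[0,T)$, independent of $x$ near $\partial\Omega$, such that
\[
\omega\le\hat u-u^\sharp\le\omega+1 .
\]
Define $v^\sharp$ and $\hat v$ in the same way. Let $\Lambda\in C^\infty([0,T))$ satisfy
\begin{equation}\label{Lambda}
\Lambda(t)>\max_{\overline\Omega}\Big(|\partial_t\hat u|+d_1|\Delta\hat u|+\chi_1\big(\|\hat v(t)\|_\infty+1\big)\big(\rho|\nabla\hat u|+\hat u+1\big)\Big),
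\end{equation}
as well as the same inequality with the species interchanged. Fix a smooth non-decreasing $h$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. For $t<T$ put
\[
k_1(x,t,z)=\Lambda(t)\,h\big(z-\hat u(x,t)\big),\qquad k_2(x,t,z)=\Lambda(t)\,h\big(z-\hat v(x,t)\big),
\]
and put $k_1=k_2=0$ for $t\ge T$. Since $\hat u,\hat v\ge\omega(t)\to\infty$, these functions vanish for $t$ near $T$ when $z$ stays in a bounded set. Hence they are smooth on all of $\overline\Omega\times[0,\infty)^2$.

Let $(u,v)$ be the solution with reaction terms \eqref{fg} and initial data $(\hat u(\cdot,0),\hat v(\cdot,0))$. It is positive, and it is radial by uniqueness.

\textbf{Step 2. Upper bounds.} We claim that $u<\hat u+1$ and $v<\hat v+1$ for $t<\min\{T,T_{\max}\}$. Otherwise there is a first contact, say of $u$ with $\hat u+1$. At the contact point,
\[
\partial_tu\ge\partial_t\hat u,\qquad\nabla u=\nabla\hat u,\qquad\Delta u\le\Delta\hat u.
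\]
This remains true at $r=\rho$, because both functions are radial and satisfy the Neumann condition. At this point $uk_1\ge\Lambda$. Also $|\Delta\psi|\le\|\hat v\|_\infty+1$ and $|\nabla\psi|\le\rho(\|\hat v\|_\infty+1)$ by \eqref{average}. The equation for $u$ now contradicts \eqref{Lambda}. This proves the claim, and in particular $T_{\max}\ge T$.

\textbf{Step 3. A necessary condition for contact from below.} We claim that $u>\underline u$ and $v>\underline v$ on $[0,T)$. This holds at $t=0$, and by Lemma~\ref{barriers}(iii) it is preserved when one stage ends and the next begins. Suppose that a first contact occurs in stage $j$, which we take to be even by symmetry. A contact at the common endpoint of two phases is assigned to the earlier phase.

Since $u,v>0$, the contact occurs where one of the four pieces is positive. Near the contact point this piece has the form
\[
W=N(t)\,l(t)^{-n}\big(\vartheta(t)-q(x/l(t))\big).
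\]
Here $l\in\{\ell,R,R'\}$, $\vartheta\in\{\theta,\theta_0\}$, and $q\ge0$ is one of four fixed profiles, each of class $C^2$ on the compact set $\{q\le1\}$. The factor $N>0$ is non-increasing, by Lemma~\ref{barriers}(i). Put $\lambda_W=-l'/l$. The left time derivative of the touching component is then at most
\[
\lambda_W(nW+rW_r)-|\vartheta'|Nl^{-n}.
\]

Let $(d,\chi,\zeta)$ be $(d_1,\chi_1,\psi)$ if $u$ touches, and $(d_2,\chi_2,\phi)$ if $v$ touches. The corresponding $k_i$ vanishes at the contact point, because $\underline u<\hat u$ and $\underline v<\hat v$. By the equation, the same time derivative is at least
\[
d\Delta W+\chi\zeta_rW_r+\chi W\Delta\zeta-bW^\kappa.
\]
We have $W+r|W_r|+l^2|\Delta W|\le CNl^{-n}$. Moreover $l^{-2}+W^\sigma\le2PL^{-5}$ by \eqref{small}. Comparing the two bounds, we find that at the contact point
\begin{equation}\label{contact}
|\vartheta'|\le C\Big(PL^{-5}+\Big|\frac{\chi\zeta_r}r-\lambda_W\Big|+(n\lambda_W-\chi\Delta\zeta)_+\Big).
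\end{equation}

\textbf{Step 4. Contact is impossible.} In the preparation phase, $\lambda_W=0$ and $|\vartheta'|=LD/4$. Step 2 gives $u,v\le D+j+3\le2D$. By \eqref{average}, the right side of \eqref{contact} is at most $CD$, so \eqref{contact} fails.

In the compression phase, up to and including the contact time, Step 2 gives
\begin{equation}\label{close}
0\le u-\underline u\le PL^{-5},\qquad0\le v-\underline v\le PL^{-5}\qquad\text{in }\Omega .
\end{equation}
There are three cases.

$\bullet$ \emph{$W=U_s$ or $W=U_c$.} Here $r\le R$, $\lambda_W=\lambda$ and $|\vartheta'|=PL^{-2}$. In $B_R$, the function $c[V_s]$ is a regular radial solution of $\Delta Y=Y$. Hence $\Delta c[V_s]=c[V_s](0)(1+O(R^2))$ there. During the phase, $c[V_s](0)$ changes by at most $CP|\theta_0(\tau_j)-\theta_0(0)|\le CPL^{-3}$. Also $0\le v-V_s\le5PL^{-5}$ by \eqref{small} and \eqref{close}. The definition of $\lambda$ and \eqref{average} now give
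\[
|\chi_1\Delta\psi-n\lambda|+\Big|\frac{\chi_1\psi_r}r-\lambda\Big|\le CPL^{-3}\qquad\text{in }B_R .
\]
So \eqref{contact} fails.

$\bullet$ \emph{$W=V_c$.} Here $r<2R'\le2\ell$, $\lambda_W=0$ and $|\vartheta'|=PL^{-2}$. By Lemma~\ref{barriers}(ii), \eqref{average} and \eqref{close}, we have $|\Delta\phi|+|\phi_r|/r\le CPL^{-5}$ in $B_{2\ell}$. So \eqref{contact} fails.

$\bullet$ \emph{$W=V_s$.} Here $4R\le r\le6R$, $\lambda_W=0$ and $|\vartheta'|=PL^{-4}$. In this annulus $\underline u=0$, so $\Delta\phi\ge-u\ge-PL^{-5}$. Since $\|\underline u\|_1\le CaR^n$, \eqref{average} and \eqref{close} give $|\phi_r|/r\le Ca+PL^{-5}\le CPL^{-5}$. Again \eqref{contact} fails.

Thus $u>\underline u$ and $v>\underline v$ on $[0,T)$. At the end of stage $j$ we obtain $u(0,t)\ge P_{j+1}$ for even $j$, and $v(0,t)\ge P_{j+1}$ for odd $j$. Both components are therefore unbounded as $t\nearrow T$, and $T_{\max}=T<\infty$.
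\end{proof}

\end{document}
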